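\documentclass[12pt,aps,pra,preprint]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}
\title{Sharp bounds on the energy spectrum of two interacting harmonically trapped atoms in one and two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Prompted by the article of A.~Farrell and B.~P.~van Zyl [J.~Phys.~A {\bf 43}, 015302 (2010)], we ask how far the levels of two harmonically trapped bosons can vary once the scattering length $a$ and the range $b$ of their interaction are fixed. We treat repulsive, attractive and core-plus-well potentials without deep bound states, and monotone wells of any depth with $a>b$. In one and two dimensions, each low-lying level fills an interval whose end points are the levels of explicitly solvable models. No expansion in $b$ is made, and the intervals yield the optimal error of the universal zero-range spectrum. For repulsive forces in two dimensions the solution is complete. We find the interval for every level and all $a$ and $b$, and show that its top is always the level of the hard disk of radius $a$, however long the range.
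\end{abstract}

\maketitle

\section{Introduction}

Farrell and van Zyl~\cite{farrell} have studied two bosons that are confined to a one dimensional (1D) or two dimensional (2D) harmonic trap, of oscillator length $l$, and interact through a potential of range $b$. Extending the three dimensional (3D) work of Shea {\it et al.},~\cite{shea} they concluded that for $b\ll l$ the spectrum is the zero-range spectrum of Busch {\it et al.},~\cite{busch} which depends only on the scattering length $a$. Their argument gives no bound on the error.

The error has been examined in two ways. One is to keep the energy dependence of the phase shift,~\cite{blume,zinner,werner} an approach that Zhang~\cite{zhang} has developed into a double series in the energy and the trap frequency. The coefficients depend on the potential, and $b/l$ must be small. The other is to solve particular models.~\cite{models} Inequalities valid for whole classes of potentials are known in free space. Causality bounds the effective range from above.~\cite{wigner,hammer} Germani,~\cite{germani} extending a theorem of Smorodinsky, has shown that the 3D effective range is positive for a repulsive core with an attractive tail when $a>b$ and there is one bound state. These effective-range bounds constrain one expansion coefficient at threshold. We know of no result that gives the possible values of the trapped levels themselves.

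In this article we determine those values for the usual shapes of potential. A level whose nodes lie outside the range fills an explicit window, and the width of the window is the optimal form of the universality found in Ref.~[\onlinecite{farrell}]. For repulsive forces in 2D we then remove every restriction on the range and on the level. In particular, the scattering length alone gives a sharp upper bound on the whole $s$-wave spectrum.

Several ingredients are classical. One edge of some of our windows is a finite-energy form of Wigner's bound.~\cite{wigner} The lower bound by a delta shell is a relative of Dyson's lemma.~\cite{dyson} Our deformation of a potential into a hard core uses the variable scattering length of Calogero,~\cite{calogero} and our amplitude estimates start from the Sonin--P\'olya method.~\cite{szego}

The paper is arranged as follows. Section II introduces three solvable reference interactions. Section III derives the windows and their widths, and shows that some assumption on the shape is necessary. Section IV treats repulsion of arbitrary range. Section V contains our conclusions and the cases that remain open.

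\section{The reference interactions}

We consider the relative motion of two bosons of mass $m$ in a trap of frequency $\omega$, in the even sector for dimension $d=1$ and in the $s$-wave sector for $d=2$. Lengths are measured in units of $\sqrt2\,l$, where $l^2=\hbar/m\omega$. The energy $\eta$ and the potential $V$ are measured in units of $\hbar\omega/2$. Put $p=r^{d-1}$, and let $t=r$ in 1D and $t=\ln r$ in 2D. We write $t_x$ for the value of $t$ at $r=x$, and a dot for $d/dt=p\,d/dr$. The radial equation is then
\begin{equation}\label{se}
\ddot\psi=(p^2V-Q)\psi,\qquad Q=p^2(\eta-r^2).
\end{equation}
Its levels are $\eta_0(V)<\eta_1(V)<\cdots$, and $\eta_n=4n+d$ for $V=0$.

An {\em interaction of range $b$} consists of an optional hard core of radius $c<b$, a bounded function $V$ on $(c,b]$, and finitely many delta shells in $(c,b]$. The wave function vanishes at the core, and $\dot\psi$ jumps by $g\psi$ at a shell of strength $g$. Without a core we set $c=0$ and require $\dot\psi\to0$ at the origin. In 1D we also admit a core of radius zero, or a repulsive shell at the origin. We call $(c,b]$ the {\em interaction region}. Values at $b$ are taken just outside any shell there.

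Let $\psi$ be the solution of Eq.~(\ref{se}) that obeys the inner boundary condition, and let $\varphi$ be the corresponding solution with $Q=0$. Beyond $b$ we have $\varphi\propto t-t_a$, which defines the scattering length as in Ref.~[\onlinecite{farrell}]. We assume that $t_a$ is finite and $a\ne b$. Then
\begin{equation}
\beta=\frac{\dot\varphi(b)}{\varphi(b)}=\frac1{t_b-t_a}
\end{equation}
is positive for $a<b$ and negative for $a>b$. For $V=0$ the regular and the decaying solutions are
\begin{equation}
\psi_0=e^{-r^2/2}M\!\left(\tfrac{d-\eta}{4},\tfrac d2,r^2\right),\qquad
\chi\propto e^{-r^2/2}U\!\left(\tfrac{d-\eta}{4},\tfrac d2,r^2\right),
\end{equation}
where $M$ and $U$ are the confluent hypergeometric functions.~\cite{dlmf}

Levels are conveniently counted with Pr\"ufer angles.~\cite{weidmann} Define $\theta_V(\eta)$ by $\cot\theta_V=\dot\psi(b)/\psi(b)$, with $j\pi<\theta_V\le(j+1)\pi$ when $\psi$ has $j$ zeros in $(c,b)$. Define a continuous $\theta_\infty(\eta)$ by $\cot\theta_\infty=\dot\chi(b)/\chi(b)$, with $\theta_\infty\to\pi$ as $\eta\to-\infty$. By Sturm's theory, $\theta_V$ increases with $\eta$, $\theta_\infty$ strictly decreases, and $\eta_n(V)$ is the unique root of
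\begin{equation}\label{count}
\theta_V(\eta)-\theta_\infty(\eta)=n\pi .
\end{equation}
We use two consequences. If $\theta_{V_1}\le\theta_{V_2}$ at the $n$th level of either interaction, then $\eta_n(V_1)\ge\eta_n(V_2)$. Also, pointwise convergence of $\theta_V$ implies convergence of each level.

The following three interactions all have scattering length $a$.
\begin{itemize}
\item The {\em shell}, S, is a single shell of strength $\beta$ at $b$.
\item The {\em wall}, W, excludes the region $r<b$ and imposes $\dot\psi=\beta\psi$ at $b$. This is the boundary condition that saturates the causality bound. Its angle $\theta_{\rm W}={\rm arccot}\,\beta\in(0,\pi)$ does not depend on $\eta$.
\item The {\em core or contact}, C, is the hard core of radius $a$ if $0\le a<b$. Otherwise it is the zero-range interaction, for which $\psi\simeq{\rm const}\times(t-t_a)$ as $r\to0$.
\end{itemize}
We denote their levels by $\eta_n^{\rm S}$, $\eta_n^{\rm W}$ and $\eta_n^{\rm C}$. For the shell, the wall and the hard core, they are the roots of
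\begin{equation}\label{refs}
\frac{\dot\chi(b)}{\chi(b)}=\beta+\frac{\dot\psi_0(b)}{\psi_0(b)},\qquad
\frac{\dot\chi(b)}{\chi(b)}=\beta,\qquad \chi(a)=0,
\end{equation}
respectively. For the zero-range interaction, normalize $\chi$ so that $\chi=t-T(\eta)+o(1)$ as $r\to0$. The levels then solve $T(\eta)=t_a$. The Wronskian of $\chi$ and $\partial_\eta\chi$ gives $T'(\eta)=\int_0^\infty\chi^2p\,dr>0$.

\subsection{One dimensional treatment}

The small-argument form of $U$ gives
\begin{equation}\label{T1}
T(\eta)=\frac{\Gamma\left(\frac{1-\eta}4\right)}{2\,\Gamma\left(\frac{3-\eta}4\right)},
\end{equation}
so that $T=a$ is Eq.~(49) of Ref.~[\onlinecite{farrell}] in our units. The zero-range interaction is a shell of strength $-1/a$ at the origin. It is repulsive for $a<0$, and it becomes a core of radius zero as $a\to0^-$.

\subsection{Two dimensional treatment}

Here $a>0$ and the origin lies at $t=-\infty$. In terms of the digamma function $\tilde\psi$ and Euler's constant $\gamma$,
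\begin{equation}\label{T2}
T(\eta)=-\gamma-\tfrac12\,\tilde\psi\left(\tfrac12-\tfrac\eta4\right),
\end{equation}
and $T=\ln a$ is Eq.~(73) of Ref.~[\onlinecite{farrell}]. Since $Q=O(e^{2t})$ near the origin, the logarithmic growth of the zero-range solution causes no divergence in the integrals below.

\section{Energy windows at fixed range}

\subsection{Interactions without deep bound states}

We call an interaction {\em shallow} if $\varphi>0$ in the interaction region. In free space it then has one bound state if $a>b$, and none if $a<b$. Put $\sigma=\dot\varphi/\varphi$ and $f=\psi/\varphi$, with $f\to1$ at the inner end. Equation (\ref{se}) becomes $\ddot f+2\sigma\dot f+Qf=0$, or
\begin{equation}\label{volt}
\dot f(t)=-\int^t Q(t')f(t')\,\frac{\varphi(t')^2}{\varphi(t)^2}\,dt',\qquad
\cot\theta_V=\beta+\frac{\dot f(b)}{f(b)},
\end{equation}
where the integral starts at the inner end. These formulas also hold for C and S.

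Take two shallow interactions with the same $\beta$, such that $c_1\ge c_2$ and $\sigma_1\ge\sigma_2$ on $(c_1,b)$. The function $D=\varphi_1^2(f_2\dot f_1-f_1\dot f_2)$ vanishes at $c_1$ and obeys
\begin{equation}
\dot D=-2(\sigma_1-\sigma_2)\,\varphi_1^2f_1\dot f_2 .
\end{equation}
Three comparisons follow.

(i) Suppose that $f_2$ is positive and nonincreasing on $(c_2,b]$. Then $D\ge0$ as long as $f_1>0$. Hence $f_1/f_2$ cannot decrease, $f_1$ stays positive, and $\theta_1\le\theta_2<\pi$.

(ii) Suppose that $\eta\ge b^2$ and that $\psi_1$ or $\psi_2$ has no zero in its interaction region. Then $\theta_1\le\theta_2$. Indeed, if $\psi_2$ has no zero, Eq.~(\ref{volt}) gives $\dot f_2\le0$ and (i) applies. If it has one, then $\theta_2\ge\pi>\theta_1$.

(iii) Suppose that $\eta\le0$. By Eq.~(\ref{volt}), both $f_i$ are positive and nondecreasing. Hence $D\le0$ and $\theta_1\ge\theta_2$.

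Equation (\ref{volt}) also shows that (ii) and (iii) hold with W as the first interaction and any shallow $V$ as the second.

For a repulsive interaction, $V\ge0$, we record two more facts. An eigenfunction decays at infinity and $|\psi|$ is convex in $t$ for $r^2\ge\eta$, so
\begin{equation}\label{decay}
|\psi|\ \text{is nonincreasing for}\ r^2\ge\eta .
\end{equation}
Consequently, $f$ is nonincreasing everywhere in the ground state. For $r^2\le\eta$ this follows from Eq.~(\ref{volt}), and for $r^2\ge\eta$ from Eq.~(\ref{decay}) and $\dot\varphi\ge0$.

We now order the functions $\sigma$. For the references, $\sigma_{\rm S}=0$ and $\sigma_{\rm C}=\dot v/v$, where $v=\beta(t-t_a)$. In the region where $v>0$,
\begin{equation}\label{order}
v\varphi\,(\sigma-\sigma_{\rm C})=-\int_t^{t_b}p^2V\varphi v\,dt'.
\end{equation}
Moreover, $\dot\varphi$ increases where $V\ge0$ and decreases where $V\le0$.
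\begin{itemize}
\item For a {\em repulsive} interaction, $\varphi$ is convex and nondecreasing. Thus $a<b$, any core has radius at most $a$, and $0\le\sigma\le\sigma_{\rm C}$.
\item For an {\em attractive} interaction ($V\le0$, no core), we have $a>b$ and $\sigma_{\rm C}\le\sigma\le0$.
\item A {\em core--well} interaction is repulsive inside some radius and attractive outside it; either part may be absent. In the inner part $\sigma\ge0$. If $a<b$, then $\sigma\ge0$ in the outer part too, because $\dot\varphi$ decreases to a positive value. If $a>b$, then $\sigma_{\rm C}<0$, and Eq.~(\ref{order}) gives $\sigma\ge\sigma_{\rm C}$ in the outer part, hence throughout.
\end{itemize}
Each class therefore lies between a pair of references:
\begin{equation}\label{table}
\begin{array}{lcc}
\text{class}&\quad\text{lower}\quad&\text{upper}\\ \hline
\text{repulsive}\ (a<b)&{\rm S}&{\rm C}\\
\text{attractive}\ (a>b)&{\rm C}&{\rm S}\\
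\text{core--well},\ a<b&{\rm S}&{\rm W}\\
\text{core--well},\ a>b&{\rm C}&{\rm W}
\end{array}
\end{equation}

Suppose that the $n$th eigenfunctions of both references have no zero in their interaction regions. For $n\ge1$ they then have a node beyond $b$, so both levels exceed $b^2$ by Eq.~(\ref{decay}). Applying (ii) at each reference level places $\eta_n(V)$ between the two. The same argument works for $n=0$ if both levels are at least $b^2$. If both are at most $0$, then (iii) gives the opposite order.

For $n=0$ and $a<b$ no condition on the energy is needed. The bound by S follows from (i), applied at the ground state of S. The bound by C follows from (i), applied at the ground state of $V$. The bound by W follows from (ii), since $\beta>0$ implies $\eta_0^{\rm W}>b^2$.

It remains to show that the windows are filled. For $s<b$ (with $s>0$ in 2D), take the interaction C of scattering length $s$ and add a shell of strength $\beta-1/(t_b-t_s)$ at $b$. The result is a shallow core--well interaction with scattering length $a$. It tends to S as $t_s\to-\infty$ and to W as $s\to b$. If $a<b$, it is repulsive for $s\le a$ and equals C at $s=a$. If $a>b$, we also use a single attractive shell of strength $1/(t_R-t_a)$ at $R\in(0,b]$. This equals S at $R=b$ and tends to C as $R\to0$. Dominated convergence in Eq.~(\ref{volt}) shows that $\theta_V$ is continuous along both families, including these limits. We have proved the following.

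\medskip\noindent{\bf Result 1.} {\em Let $d=1$ or $2$, and fix $a$, $b$, $n$ and a row of Eq.~(\ref{table}). Assume that the $n$th eigenfunctions of the two references have no zero in their interaction regions. If $n=0$ and $a>b$, assume also that both reference levels are at least $b^2$. Then, as $V$ runs over the shallow interactions of that class with range $b$ and scattering length $a$, the level $\eta_n(V)$ fills an interval whose lower and upper end points are the two reference levels. If $n=0$, $a>b$ and both reference levels are at most $0$, the same holds with the end points exchanged.}

\subsection{Deep wells}

Interatomic potentials usually have many bound states, so we next allow an arbitrarily deep well. Let $a>b$, and suppose that outside a hard core (optional in 1D) there are no shells, $V\le0$, and $p^2|V|$ is nonincreasing. We call this a {\em monotone well}. A hard core followed by $-C_6/r^6$, cut off at $b$, is an example. Let $N$ be the number of zeros of $\varphi$ in $(c,b)$.

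Fix $\eta\ge b^2$ or $\eta\le0$, so that $Q$ has one sign for $r\le b$. Replace $Q$ by $\lambda Q$, with $0\le\lambda\le1$, and put $\vartheta(\lambda)=\theta_V-N\pi$. If $\psi$ is normalized by $\psi^2+\dot\psi^2=1$ at $b$, the Wronskian of $\psi$ and $\partial_\lambda\psi$ gives
\begin{equation}\label{flow}
\frac{d\vartheta}{d\lambda}=\int_{r<b}Q\psi^2\,dt,\qquad \vartheta(0)=\theta_{\rm W}.
\end{equation}
Thus $\vartheta(1)\ge\theta_{\rm W}$ for $\eta\ge b^2$, and $\vartheta(1)\le\theta_{\rm W}$ for $\eta\le0$. This is the bound by W.

For the bound by C, take $\eta=\eta_n^{\rm C}$ and assume that the zero-range eigenfunction has no zero in $(0,b]$. Let $y_\alpha$ solve $\ddot y+\lambda Qy=0$ with $y(b)=\sin\alpha$ and $\dot y(b)=\cos\alpha$, and put $F(\alpha,\lambda)=\int_{r<b}Qy_\alpha^2\,dt$. Equation (\ref{flow}), applied to C, reads
\begin{equation}
\frac{d\theta_{\rm C}}{d\lambda}=F(\theta_{\rm C},\lambda),\qquad\theta_{\rm C}(0)=\theta_{\rm W}.
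\end{equation}
For $\alpha=\theta_{\rm C}(\lambda)$ we claim that $y_\alpha>0$ and $\dot y_\alpha<0$ for $r\le b$, including the limit of $\dot y_\alpha$ at the origin. If $\eta\ge b^2$, then $\theta_{\rm C}(\lambda)\le\theta_{\rm C}(1)<\pi$. So $y_\alpha$ is positive and concave, and it starts with negative slope because it behaves as $t_a-t$. If $\eta\le0$, then $\pi>\theta_{\rm C}(\lambda)\ge\theta_{\rm C}(1)>\pi/2$, since at $\lambda=1$ we have the decaying solution. So $y_\alpha$ is positive and decreasing at $b$, and convexity preserves both properties inward. By compactness, the claim also holds for $\alpha$ in a fixed neighborhood of the curve $\theta_{\rm C}(\lambda)$.

Suppose that $\vartheta$ lies in this neighborhood, and write $\psi=\pm y_\vartheta h$ and $d\xi=dt/y_\vartheta^2$. Then
\begin{equation}
h_{\xi\xi}+Kh=0,\qquad K=p^2|V|\,y_\vartheta^4,
\end{equation}
with $h=1$ and $h_\xi=0$ at $b$. The coefficient $K$ is nonincreasing. Hence $h^2+h_\xi^2/K$ is nondecreasing on the support of $K$, and it tends to $1$ at the outer end of that support. Therefore $|\psi|\le y_\vartheta$.

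Equation (\ref{flow}) now gives $d\vartheta/d\lambda\le F(\vartheta,\lambda)$ for $Q\ge0$, and the reverse for $Q\le0$. Since $F$ is smooth, the comparison theorem for first order equations gives $\vartheta(1)\le\theta_{\rm C}(1)$ in the first case and $\vartheta(1)\ge\theta_{\rm C}(1)$ in the second. By Eq.~(\ref{count}), this is the bound by C on $\eta_{n+N}(V)$.

To see that both bounds are sharp, take $p^2V=-k^2$ on $(c,R)$ with $R\le b$, and $V=0$ beyond $R$. For each $c$ and $R$ there is one $k$ that gives $N$ zeros and scattering length $a$, and it varies continuously. For $R=b$ and $c\to b$, the function $\psi$ stays bounded on a shrinking interval, so $\vartheta(1)\to\theta_{\rm W}$. For $R\to0$, apply the two bounds with $R$ in place of $b$. They force the level to $\eta_n^{\rm C}$, because the wall level tends to $\eta_n^{\rm C}$, as shown in Sec.~III\,C.

\medskip\noindent{\bf Result 2.} {\em Let $a>b$, and make the assumptions of Result 1 for the pair {\rm C}, {\rm W}. For every $N\ge0$, the level $\eta_{n+N}(V)$ of the monotone wells with $N$ zeros fills an interval with end points $\eta_n^{\rm C}$ and $\eta_n^{\rm W}$.}

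\subsection{The optimal error of the universal spectrum}

We now fix $n$ and $a\ne0$ and let $b\to0$. Then C is the zero-range interaction, and $\eta_n^{\rm C}$ is the universal level of Ref.~[\onlinecite{farrell}].

Put $w=t-t_a$ and $J=w\dot\chi-\chi$. We have $J\to T(\eta)-t_a$ at the origin and $\dot J=-Qw\chi$, so
\begin{equation}\label{J}
T(\eta)-t_a=\int_0^b(\eta-r^2)\,w\chi\,p\,dr+J(b).
\end{equation}
By Eq.~(\ref{refs}), $J(b)=0$ for W, while $J(b)=w\chi\dot\psi_0/\psi_0$ at $b$ for S. In both cases the right side tends to zero uniformly for $\eta$ near $\eta_n^{\rm C}$. Since $T'>0$, there is a root that tends to $\eta_n^{\rm C}$. Its eigenfunction has $n$ nodes, all beyond $b$, so it is the $n$th level. Results 1 and 2 therefore apply for small $b$ whenever $\eta_n^{\rm C}\ne0$.

Next insert into Eq.~(\ref{J}) the expansions
\[
\chi=w-(T-t_a)+O\big(r^2(1+|w|)\big),\qquad \dot\psi_0(b)/\psi_0(b)=-\eta b^d/d+O(b^{d+2}).
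\]
For $\eta_n^{\rm C}\ne0$ this gives $T(\eta)-t_a=\eta I\,[1+o(1)]$, where
\begin{equation}
I_{\rm W}=\int_0^bw^2p\,dr,\qquad I_{\rm S}=\int_0^b\left[w^2-w(b)^2\right]p\,dr .
\end{equation}
Put $A_n=\eta_n^{\rm C}/T'(\eta_n^{\rm C})$, with $T$ from Eq.~(\ref{T1}) or Eq.~(\ref{T2}). Evaluating the integrals yields
\begin{align}
\text{1D:}\quad&\eta_n^{\rm W}-\eta_n^{\rm C}\sim A_na^2b,
&&\eta_n^{\rm S}-\eta_n^{\rm C}\sim A_na\,b^2,\label{w1}\\
\text{2D:}\quad&\eta_n^{\rm W}-\eta_n^{\rm C}\sim\tfrac12A_nb^2\ln^2(a/b),
&&\eta_n^{\rm S}-\eta_n^{\rm C}\sim\tfrac12A_nb^2\ln(a/b).\label{w2}
\end{align}
These are the worst-case errors of the universal spectrum, with their exact constants. The left column applies to shallow core--well interactions and to monotone wells. The right column applies to shallow interactions of one sign.

Some restriction on the shape is unavoidable, because of the familiar mechanism of a narrow resonance. Place a repulsive shell of strength $G$ at $b$ and an attractive shell at $b/2$. Adjust the latter so that $\sigma=\beta-G$ just inside $b$. This interaction is shallow and has scattering length $a$, but its signs occur in the order opposite to that of a core--well interaction.

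As $G\to\infty$ the inner strength tends to $-1/(t_b-t_{b/2})$, for which $\varphi(b)=0$, and the regions $r<b$ and $r>b$ decouple. The lowest inner level would be zero without the trap, so it lies in $(0,b^2)$. The next is at least of order $b^{-2}$, since one shell is a rank-one perturbation. All other low levels are those of a hard core of radius $b$, {\em whatever the value of $a$}. Thus $b\ll l$ alone does not guarantee the universal spectrum.

\section{Repulsive interactions of arbitrary range}

In this section $V\ge0$, and the nodes of the wave function may lie inside the range. We first find the lowest possible value of each level, by an argument common to both dimensions.

Let $\rho(\eta)$ be the last zero of $\psi_0$ in $(0,b)$. Put $\kappa=1/(t_b-t_\rho)$, or $\kappa=0$ if there is no such zero. Let $\Theta(\eta)$ be the Pr\"ufer angle of a single shell at $b$ with strength
\begin{equation}
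g(\eta)=\max(\beta-\kappa,0).
\end{equation}
The strength is bounded, and it jumps only when $\psi_0(b)=0$, where a shell has no effect. So $\Theta$ is continuous. It differs from the free angle by less than $\pi$, so the equation
\begin{equation}\label{L}
\Theta(\eta)-\theta_\infty(\eta)=n\pi
\end{equation}
has a root, which we call $\eta_n^{\rm L}$. We shall show that any root is the infimum of $\eta_n(V)$, so the root is unique. It equals $\eta_n^{\rm S}$ under the node condition of Result 1.

Set $\eta=\eta_n^{\rm L}$. We claim that $\theta_V\le\Theta$ for every repulsive $V$ with the given $a$ and $b$. If $\psi_0(b)=0$, this is Sturm's comparison theorem. Otherwise, let $\psi_0$ have $j$ zeros in $(0,b)$, and let $V_1$ be $V$ with a hard core of radius $\rho$ added. (If $j=0$, no core is added, here or below.) Sturm comparison up to $\rho$ gives $\theta_V\le j\pi+\theta_{V_1}$. Adding a core increases $\sigma$, so $\beta_1\ge\beta$. Convexity of $\varphi_1$ gives $\sigma_1\ge1/(t-t_\rho)$, and in particular $\beta_1\ge\kappa$.

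Let $V_2$ be the core of radius $\rho$ together with a shell of strength $\beta_1-\kappa$ at $b$. Then $\beta_2=\beta_1$ and $\sigma_2\le\sigma_1$. The function $f_2$ is proportional to $\psi_0/(t-t_\rho)$, or to $\psi_0$ if $j=0$, and it has no zero in $(\rho,b]$. It is nonincreasing for $r^2\le\eta$ by Eq.~(\ref{volt}). It is nonincreasing for $r^2\ge\eta$ by Eq.~(\ref{decay}), because Eq.~(\ref{L}) makes $\psi_0$ the inner part of an eigenfunction for the repulsive shell $g(\eta)$. Comparison (i) therefore gives $\theta_{V_1}<\pi$ and
\begin{equation}
\cot\theta_{V_1}\ge\frac{\dot\psi_0(b)}{\psi_0(b)}+\beta_1-\kappa\ge\frac{\dot\psi_0(b)}{\psi_0(b)}+g(\eta)=\cot\Theta .
\end{equation}
This proves the claim, and so $\eta_n(V)\ge\eta_n^{\rm L}$.

The bound is sharp, because a shell at $\rho$ does not affect $\psi_0$. If $j=0$, the bound is attained by S. If $\rho>a$, it is attained by one shell of strength $1/(t_\rho-t_a)$ at $\rho$. If $\rho\le a$, take a shell of strength $G$ at $\rho$ and one of strength $\beta-G/(1+G/\kappa)\ge0$ at $b$. The scattering length is $a$, and $\theta_V\to\Theta$ as $G\to\infty$, so $\eta_n(V)\to\eta_n^{\rm L}$.

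We turn to the upper bound. Divide $(c,b]$ into small intervals, and replace the weight $\int Vp\,dr$ of each by a shell. In the limit of a fine division this changes neither $a$ nor $\theta_V$, as the integral form of Eq.~(\ref{se}) shows. It is therefore enough to treat a core surrounded by finitely many repulsive shells.

Let the innermost shell have radius $R$ and strength $g$, and put $\tau=t_R-t_c$. We enlarge the core and weaken this shell so that $g+1/\tau$ stays constant. This leaves $\varphi$ unchanged beyond $R$, up to a factor, so $a$ is fixed. Since $dg=-dt_c/\tau^2$, the first order formulas for moving a Dirichlet boundary and for changing a shell give
\begin{equation}\label{hf}
\frac{d\eta_n}{dt_c}=\frac{\dot\psi(c)^2-\psi(R)^2/\tau^2}{\int\psi^2p\,dr}.
\end{equation}
When $g$ reaches zero we go on to the next shell, and the process ends with the hard core of radius $a$. In 2D we may start without a core, since the levels are continuous as $t_c\to-\infty$. Normalize the eigenfunction by $\dot\psi(c)=1$. By Eq.~(\ref{hf}), we shall have $\eta_n(V)\le\eta_n^{\rm C}$ once we show that
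\begin{equation}\label{key}
|\psi(r)|\le t-t_c\qquad(c\le r\le R).
\end{equation}
On this interval $\ddot\psi+Q\psi=0$.

\subsection{One dimensional treatment}

Suppose that $V$ contains a hard core, possibly of radius zero. In 1D the function $Q$ decreases, so $\dot\psi^2+Q\psi^2$ is nonincreasing. Hence $|\dot\psi|\le1$ as long as $r^2\le\eta$. For larger $r$ we use Eq.~(\ref{decay}), and Eq.~(\ref{key}) follows. The ground state of an arbitrary repulsive $V$ was covered by Result 1.

\medskip\noindent{\bf Result 3.} {\em In 1D, for all $a<b$ and $n\ge0$, the infimum of $\eta_n(V)$ over repulsive interactions of range $b$ and scattering length $a$ is $\eta_n^{\rm L}$. Moreover, $\eta_n(V)\le\eta_n^{\rm C}$ if $n=0$ or if $V$ contains a hard core.}
\medskip

The reduced 3D wave function obeys the 1D equation with a core of radius zero. So in 3D the hard sphere maximizes every $s$-wave level at fixed $a$.

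For penetrable 1D potentials the upper bound can fail when $n\ge1$. Let $a\to-\infty$, and compare the zero-range interaction with a shell of strength $1/(R-a)$ at $R^2=5/2$. The first excited state is $(2r^2-1)e^{-r^2/2}$, so the first order shift due to the shell is larger by the factor $16e^{-5/2}>1$.

\subsection{Two dimensional treatment}

In 2D the function $Q=r^2q$, where $q=\eta-r^2$, increases up to $r^2=\eta/2$ and then decreases, so the argument above is not available. For $n=0$ the function $\psi$ is positive, and hence concave for $r^2\le\eta$. Together with Eq.~(\ref{decay}), this gives Eq.~(\ref{key}). For $n\ge1$ we have $\eta\ge6$, because $V\ge0$, and we proceed in two steps.

The first step strengthens Eq.~(\ref{decay}): $|\psi|$ is nonincreasing already for $r^2\ge\eta-3$. Take $x\ge\eta-3\ge3$ and write $r^2=x+z$. Multiply Eq.~(\ref{se}) by $\psi$, integrate outward from $r^2=x$, and drop $V\ge0$. This gives
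\begin{align}
-2\psi\dot\psi\big|_{r^2=x}&\ge\int_0^\infty\left[4(x+z)\psi_z^2+(z+x-\eta)\psi^2\right]dz\nonumber\\
&\ge\int_0^\infty\left[4(3+z)\psi_z^2+(z-3)\psi^2\right]dz .
\end{align}
The positive function $k=(2+z)e^{-z/2}$ satisfies $4[(3+z)k_z]_z=(z-3)k$ and $k_z(0)=0$. The last integral therefore equals $\int_0^\infty4(3+z)k^2[(\psi/k)_z]^2dz\ge0$, as required.

The second step is to prove Eq.~(\ref{key}) where $q\ge3$. We now write $\tau=\ln(r/c)$ at a general point $r\le R$. If $c^2\ge\eta/2$, then $Q$ decreases beyond $c$ and the 1D argument applies. So let $c^2<\eta/2$. The function $f=\psi/\tau$ obeys $\ddot f+2\dot f/\tau+Qf=0$, with $f=1$ and $\dot f=0$ at $c$. Hence
\begin{equation}\label{sonin}
\frac{d}{dt}\left(f^2+\frac{\dot f^2}{Q}\right)=-\frac{2\dot f^2}{Q}\left(1+\frac2\tau-\frac{r^2}{q}\right).
\end{equation}
The last bracket decreases with $r$, so $|f|\le1$ wherever that bracket is nonnegative. This includes all points with $r^2\le\eta/2$.

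There remain the points at which $r^2/q>1+2/\tau$, that is, $r^2/\eta>(\tau+2)/(2\tau+2)$. At such a point $\tau>1/4$, for otherwise $c^2=r^2e^{-2\tau}>0.9\,e^{-1/2}\eta>\eta/2$. Put $r_0=(2\eta)^{-1/2}$. From $r^2>\eta/2$ and $q\ge3$ we also have
\begin{equation}\label{aux}
rq\ge\frac3{2r_0},\qquad Q>q^2\left(1+\frac2\tau\right)\ge\frac{9(\tau+2)}{\tau}.
\end{equation}
The function $u=\sqrt r\,\psi$ obeys $u''+(q+1/4r^2)u=0$, where primes denote $d/dr$. The coefficient of $u$ decreases, so
\begin{equation}
\mathcal E=u'^2+\left(q+\frac1{4r^2}\right)u^2=\frac1r\left[\left(\dot\psi+\frac\psi2\right)^2+\left(Q+\frac14\right)\psi^2\right]
\end{equation}
is nonincreasing. Clearly $\mathcal E(c)=1/c$ and $\psi^2\le\mathcal E/(rq)$. There are three cases.

If $\tau\le1$, then Eq.~(\ref{aux}) gives
\begin{equation}
\psi^2\le\frac1{crq}=\frac{e^\tau}{Q}\le\frac{e\,\tau}{9(\tau+2)}\le\tau^2,
\end{equation}
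where we used $9\tau(\tau+2)>81/16>e$.

If $\tau>1$ and $c\ge r_0$, then $\psi^2\le2r_0/(3c)\le2/3<\tau^2$.

Finally, let $c<r_0$ and put $\tau_0=\ln(r_0/c)$. On $[c,r_0]$ we have $|\psi|\le\tau_0$ by Eq.~(\ref{sonin}). On the same interval $Q\le\eta r_0^2=1/2$ and $\int Q\,dt\le1/4$. Hence $|\dot\psi(r_0)|\le1+\tau_0/4$, and
\begin{equation}
r_0\,\mathcal E(r_0)\le\left(1+\tfrac34\tau_0\right)^2+\tfrac34\tau_0^2\le\tfrac{21}{16}(1+\tau_0)^2 .
\end{equation}
Now $\tau-\tau_0=\ln(r/r_0)>\ln\eta>1$. Equation (\ref{aux}) then gives $\psi^2\le\frac23r_0\,\mathcal E(r_0)\le\frac78\tau^2$.

This proves Eq.~(\ref{key}) for $r^2\le\eta-3$, and the first step extends it to larger $r$. (It is a hard-core counterpart of the classical Laguerre bound $e^{-x/2}|L_n(x)|\le1$.~\cite{szego})

The deformation used in Eq.~(\ref{hf}) is continuous, and it joins the minimizing shells found above to the hard disk. So all intermediate values of $\eta_n$ occur.

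The upper bound does not involve $b$, and it extends to any measurable central $V\ge0$ with finite scattering length. Such a $V$ is the increasing limit of its bounded, finite-range truncations, and $a$ is by definition the limit of their scattering lengths. The levels converge by monotone convergence of quadratic forms,~\cite{simon} and $\eta_n^{\rm C}$ increases with the radius of the disk. In the other direction, one shell of strength $1/\ln(R/a)$ at $R\to\infty$ gives levels that tend to the free ones. We arrive at our main result.

\medskip\noindent{\bf Result 4.} {\em In 2D, let $0<a<b$ and $n\ge0$ be arbitrary. As $V$ runs over the repulsive interactions of range $b$ and scattering length $a$, the level $\eta_n(V)$ fills an interval with end points $\eta_n^{\rm L}$ and $\eta_n^{\rm C}$. Here $\eta_n^{\rm L}$ is the root of Eq.~(\ref{L}), and $\eta_n^{\rm C}$ is the level of the hard disk, that is, the $(n+1)$th root of}
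\begin{equation}
U\!\left(\tfrac12-\tfrac\eta4,\,1,\,a^2\right)=0 .
\end{equation}
{\em With no restriction on the range, the end points are $4n+2$ and $\eta_n^{\rm C}$.}
\medskip

For the ground state, the hard disk is maximal even among noncentral potentials. Let $V\ge0$ be bounded, nonzero and of compact support, and let $\varphi>0$ solve $\nabla^2\varphi=V\varphi$ with $\varphi=\ln(r/a)+o(1)$ at infinity. Let $\bar\varphi(r)$ be the root mean square of $\varphi$ on the circle of radius $r$. Averaging $\frac12\nabla^2\varphi^2=|\nabla\varphi|^2+V\varphi^2$ and using the Cauchy--Schwarz inequality gives $\bar V=\nabla^2\bar\varphi/\bar\varphi\ge0$. Thus $\bar\varphi$ is convex in $t$, with asymptote $t-t_a$, and every truncation of $\bar V$ has scattering length at most $a$. For radial $h$, the Rayleigh quotient of $\varphi h$ is
\[
\frac{\int\varphi^2\left(|\nabla h|^2+r^2h^2\right)d^2r}{\int\varphi^2h^2\,d^2r},
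\]
which is also the quotient of $\bar\varphi h$ in the potential $\bar V$. The ground state energy is therefore at most $\eta_0(\bar V)\le\eta_0^{\rm C}$.

\section{Conclusions}

We have replaced the approximate universality of the trapped two-body spectrum in 1D and 2D by exact statements at finite range. For the classes of potential considered, the scattering length and the range confine each level to an interval that cannot be narrowed. Equations (\ref{w1}) and (\ref{w2}) give the resulting optimal error of the zero-range formula. For repulsive forces in 2D we obtained the interval for every level and every range, and its top is always the hard-disk level.

Some cases remain open. Results 1 and 2 require the reference nodes to lie outside the range. For $a>b$ they also omit the ground state in the narrow crossover where the two reference levels are neither both at most $0$ nor both at least $b^2$. We have not treated deep wells with $a<b$, or attractive tails of infinite range. In 1D we have not found the maximum of an excited level over penetrable repulsive potentials of long range. It would also be interesting to learn whether the hard disk remains maximal for three or more atoms.

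\end{document}
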